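\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{n-1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}
\title[Higher order inequalities in cones]{Sharp Liouville type theorems, decay estimates and existence of solutions for higher order Hardy-H\'{e}non inequalities in cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper deals with nonnegative solutions of
\begin{equation*}
-\Delta^{m}u(x)\geq\frac{u^{p}(x)}{|x|^{a}}\qquad\text{in }\cC,
\end{equation*}
where $\cC\subset\R^{n}$ is a Lipschitz cone, $n\geq2$, $m\geq1$, $a<2m$ and $p>1$. We impose no boundary condition, no growth condition and no sign condition on the intermediate Laplacians. We prove that nontrivial solutions exist if and only if $p>1+\frac{2m-a}{\alpha_{m}(\cC)}$, where $\alpha_{m}(\cC)$ is the value of a linear extremal problem (Theorem \ref{Thm1}). The same number is the optimal decay rate of nonnegative functions with $\Delta^{m}u\leq0$ in $\cC$ (Theorem \ref{Thm2}). For a wedge of opening $\Theta\leq\pi$ we show that $\alpha_{m}=n-1+m(\frac{\pi}{\Theta}-1)$, and that the threshold is sharp for the equation as well (Theorem \ref{Thm3}). The case $m=1$ is classical.
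\end{abstract}
\maketitle
{\small {\bf Keywords:} Polyharmonic inequalities; Liouville theorems; Cones; Critical exponents; Decay estimates; Trigonometric splines.}

\section{Introduction}

We study the existence of nontrivial solutions to the higher order Hardy-H\'{e}non inequality
\begin{equation}\label{PDI}
\begin{cases}
-\Delta^{m}u(x)\geq\dfrac{u^{p}(x)}{|x|^{a}} & \text{in }\cC,\\
u(x)\geq0, & x\in\cC,
\end{cases}
\end{equation}
where $n\geq2$, $m\geq1$, $-\infty<a<2m$ and $p>1$. A solution is a function $u\in L^{p}_{loc}(\cC)$ that satisfies \eqref{PDI} in the sense of distributions. The set $\cC\subset\R^{n}$ is a \emph{Lipschitz cone}. By this we mean that, after a rotation,
\begin{equation}\label{cone}
\cC=\{x=(x',x_{n})\,|\,x_{n}>g(x')\},
\end{equation}
where $g$ is Lipschitz and positively homogeneous of degree one. Examples are all open convex cones other than $\R^{n}$, all circular cones of half-angle less than $\pi$, and all wedges of opening less than $2\pi$.

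For odd $m$, \eqref{PDI} is the Lane-Emden type inequality $(-\Delta)^{m}u\geq|x|^{-a}u^{p}$. For every $m$, the sign in \eqref{PDI} is the only one for which a Liouville theorem can be expected. Indeed, if $x_{0}\notin\overline{\cC}$, then for every $p>1$ the function $\varepsilon|x-x_{0}|^{-s}$ satisfies $\Delta^{m}u\geq u^{p}$ in $\cC$ when $s$ is large and $\varepsilon>0$ is small.

For $m=1$ the problem is well understood. Let $\gamma>0$ be the degree of the positive homogeneous harmonic function in $\cC$ that vanishes on $\partial\cC$. Then \eqref{PDI} has a nontrivial solution if and only if
\begin{equation}\label{m=1}
p>1+\frac{2-a}{n-2+\gamma}.
\end{equation}
This is the outcome of work by Bandle and Levine \cite{BL}, Bandle and Ess\'{e}n \cite{BE}, Berestycki, Capuzzo-Dolcetta and Nirenberg \cite{BCN}, and Kondratiev, Liskevich and Moroz \cite{KLM}. Armstrong and Sirakov \cite{AS} gave a general approach through the maximum principle. An important feature of \eqref{m=1} is that nothing is assumed about $u$ on $\partial\cC$.

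For $m\geq2$, the inequality $(-\Delta)^{m}u\geq u^{p}$ in the whole space was treated by Mitidieri and Pohozaev \cite{MP} and by Caristi, D'Ambrosio and Mitidieri \cite{CDM}. For equations and systems in $\R^{n}$, see Lin \cite{Lin}, Wei and Xu \cite{WX}, and the recent papers of Le \cite{Le} and Wei, Xu and Yang \cite{WXY}. These four works rest on proving that $(-\Delta)^{i}u\geq0$ for $i<m$. Exterior and punctured domains were considered in \cite{BGQ,GMT}. In the half-space there are Liouville theorems under Dirichlet conditions (Reichel and Weth \cite{RW}) and under Navier conditions (Chen, Fang and Li \cite{CFL}). Nonexistence results for polyharmonic inequalities and for second order systems in cones were obtained by Birindelli and Mitidieri \cite{BM} and Laptev \cite{La}.

As far as we know, the higher order counterpart of \eqref{m=1}, in which $u\geq0$ is the only hypothesis, has not been found, even for a quadrant in the plane. We determine it here. It is governed by the following linear objects.

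Let $\alpha>0$. A \emph{test weight of index $\alpha$} is a function $\phi\in L^{1}_{loc}(\R^{n})$, $\phi\not\equiv0$, which is homogeneous of degree $\alpha+2m-n$ and satisfies
\begin{equation}\label{weight}
\phi\geq0,\qquad\phi=0\ \text{ a.e. outside }\cC,\qquad\Delta^{m}\phi\geq0\ \text{ in }\mathcal{D}'(\R^{n}).
\end{equation}
We define
\begin{equation}\label{alpha}
\alpha_{m}(\cC):=\inf\{\alpha>0\,|\,\text{there is a test weight of index }\alpha\}.
\end{equation}

Our first theorem settles the existence question, including the critical case.
\begin{thm}\label{Thm1}
Let $n\geq2$, $m\geq1$, $a<2m$, $p>1$, and let $\cC$ be a Lipschitz cone. Then $0<\alpha_{m}(\cC)<\infty$, and the infimum in \eqref{alpha} is attained. Problem \eqref{PDI} has a solution $u\not\equiv0$ if and only if
\begin{equation*}
p>1+\frac{2m-a}{\alpha_{m}(\cC)}.
\end{equation*}
In that case it has a smooth positive solution.
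\end{thm}

Let $\cP$ be the set of all $u\in L^{1}_{loc}(\cC)$ such that $u\geq0$ and $\Delta^{m}u\leq0$ in $\cC$. The number $\alpha_{m}(\cC)$ measures how fast such functions can decay.
\begin{thm}\label{Thm2}
If $u\in\cP$ and $u\not\equiv0$, then for every ball $B\subset\subset\cC$,
\begin{equation*}
\liminf_{R\to\infty}R^{\alpha_{m}(\cC)}\int_{B}u(Rx)\,dx>0.
\end{equation*}
For every $0<\alpha<\alpha_{m}(\cC)$, the set $\cP$ contains a positive function that is homogeneous of degree $-\alpha$.
\end{thm}

Next we consider the wedges
\begin{equation*}
W_{\Theta}:=\{(\rho\cos\theta,\rho\sin\theta)\,|\,\rho>0,\ 0<\theta<\Theta\}\times\R^{n-2},\qquad0<\Theta\leq\pi.
\end{equation*}
They include the half-space and, for $n=2$, all convex sectors. For them the extremal problem \eqref{alpha} can be solved explicitly.
\begin{thm}\label{Thm3}
Let $n\geq2$, $m\geq1$ and $0<\Theta\leq\pi$. Then
\begin{equation}\label{value}
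\alpha_{m}(W_{\Theta})=n-1+m\Big(\frac{\pi}{\Theta}-1\Big).
\end{equation}
Moreover, for $a<2m$ and $p>1$ the following are equivalent:

\noindent i) problem \eqref{PDI} has a nontrivial solution in $W_{\Theta}$;

\noindent ii) the equation $-\Delta^{m}u=|x|^{-a}u^{p}$ has a smooth positive solution in $W_{\Theta}$;

\noindent iii) $p>\dfrac{n-1+m\pi/\Theta+m-a}{n-1+m\pi/\Theta-m}$.
\end{thm}

\begin{rem}
When $m=1$, the harmonic function of degree $\gamma$, extended by zero, is a test weight, and its Kelvin transform lies in $\cP$. Hence $\alpha_{1}(\cC)=n-2+\gamma$, and we recover \eqref{m=1}.
\end{rem}

\begin{rem}
For $m\geq2$ and $\Theta<\pi$ we have $\alpha_{m}(W_{\Theta})>\alpha_{1}(W_{\Theta})$. The solutions that we construct in ii) are homogeneous of degree $-\frac{2m-a}{p-1}$. If $\frac{2m-a}{p-1}$ lies between these two numbers, then by Theorem \ref{Thm2} they decay faster than any positive superharmonic function. So positivity does not imply $-\Delta u\geq0$ in a wedge, and assuming this sign would change the critical exponent.
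\end{rem}

\begin{rem}
By definition, $\alpha_{m}$ can only increase when the cone shrinks. Thus \eqref{value} gives a lower bound for every convex cone. If $\cC$ is convex and $\overline{\cC}$ contains no line, then convolving test weights gives $\alpha_{m+l}\leq\alpha_{m}+\alpha_{l}$. For such cones $\alpha_{m}$ therefore grows linearly in $m$, and $\alpha_{m}\leq m(n-2+\gamma)$. For $m\geq2$ we have not evaluated \eqref{alpha} in closed form outside Theorem \ref{Thm3}, and we prove sharpness for the equation only in that theorem.
\end{rem}

Section 2 contains the proofs of Theorems \ref{Thm1} and \ref{Thm2}. The main difficulty is that cutting off a test weight produces errors involving $2m-1$ of its derivatives, and these reach $\partial\cC$, where nothing is known about $u$. We bound the errors by averages of $u$ over balls whose centers are moved into the cone, and then absorb them by iteration (Theorem \ref{key}). Existence follows from a separation argument. In Section 3 we prove Theorem \ref{Thm3} by constructing the optimal test weight and the optimal polyharmonic function. The former is a trigonometric spline, in the spirit of Schoenberg \cite{Sch}. The latter resembles the extremal functions in the sign problems for functions with a spectral gap studied by Logan \cite{Lo} and Kozma and Oravecz \cite{KO}.

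\section{Proof of Theorems \ref{Thm1} and \ref{Thm2}}

Write $\cC$ as in \eqref{cone}. Put $\ell(x):=x_{n}-g(x')$, let $A\geq1$ be a Lipschitz constant for $\ell$, and set $e:=8Ae_{n}$. Note that $\ell(x+te_{n})=\ell(x)+t$. We write $B_{r}=B(0,r)$. The positive constants $c$ and $C$ may change from one occurrence to the next.

We call a ball $B(x,r)$ \emph{admissible} if $\ell(x)\geq8Ar$. In that case $B(x,8r)\subset\cC$. For $y\in\overline{\cC}$ and $t>0$ the ball $B(y+te,t)$ is admissible, and we put
\begin{equation*}
M_{u}(y,t):=\frac{1}{|B_{t}|}\int_{B(y+te,t)}u\,dx.
\end{equation*}

\subsection{Comparison of averages}
We begin with two local facts.
\begin{lem}\label{bump}
For every $\varepsilon\in(0,1)$ there is a nonnegative $w\in C^{2m}(\R^{n})$, supported in $\overline{B_{2}}$, such that
$\Delta^{m}w\geq\chi_{B_{1}}-C_{\varepsilon}\chi_{B_{\varepsilon}}$.
\end{lem}
\begin{proof}
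Let $P(x)=4-|x|^{2}$, and let $K>2m$ be an integer. Uniformly in $B_{2}$, as $K\to\infty$,
\begin{equation}\label{power}
\Delta^{m}P^{K}=P^{K-2m}\big(K^{2m}|\nabla P|^{2m}+O(K^{2m-1})\big).
\end{equation}
For large $K$ this is positive on $B_{2}\setminus B_{\varepsilon}$. Take for $w$ a large multiple of $P_{+}^{K}$.
\end{proof}

\begin{lem}\label{local}
Suppose that $v\in L^{1}(B_{2})$ and that $\Delta^{m}v=\mu$ is a finite measure in $B_{2}$. Then $v\in W^{2m-1,1}_{loc}(B_{2})$, and for a.e. $x\in B_{1}$,
\begin{equation*}
\sum_{j=0}^{2m-1}|\nabla^{j}v(x)|\leq C\int_{B_{2}}\frac{d|\mu|(y)}{|x-y|^{n-1}}+C\|v\|_{L^{1}(B_{2})}.
\end{equation*}
\end{lem}
\begin{proof}
Since $n\geq2$, the fundamental solution $\Gamma$ of $\Delta^{m}$ satisfies $|\nabla^{j}\Gamma(y)|\leq C|y|^{1-n}$ for $|y|\leq4$ and $j\leq2m-1$. The function $v-\Gamma*\mu$ is polyharmonic in $B_{2}$, and its $L^{1}(B_{2})$ norm is at most $\|v\|_{L^{1}}+C|\mu|(B_{2})$. Interior estimates for this function give the claim.
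\end{proof}

\begin{lem}\label{chain}
The following estimates hold for all $u\in\cP$, with constants independent of $u$.

\noindent i) If $B$ and $B'$ are admissible balls of radii at least $r$, and $\operatorname{diam}(B\cup B')\leq Dr$, then $\int_{B}u\leq C_{D}\int_{B'}u$.

\noindent ii) If $E\subset\cC$ has positive measure, then $\int_{B(e,1)}u\leq C_{E}\int_{E}u$.
\end{lem}
\begin{proof}
Testing $\Delta^{m}u\leq0$ with a rescaled copy of $w$ gives
\begin{equation}\label{doubling}
\int_{B(x,s)}u\leq C_{\varepsilon}\int_{B(x,\varepsilon s)}u\qquad\text{whenever }\overline{B(x,2s)}\subset\cC.
\end{equation}

i) Let $x$ and $\bar{x}$ be the centers of $B$ and $B'$. By \eqref{doubling} we may assume that both radii equal $r$. Consider the polygonal path through
\begin{equation*}
x,\qquad x+ADre_{n},\qquad\bar{x}+ADre_{n},\qquad\bar{x}.
\end{equation*}
Along it we have $\ell\geq8Ar$. Divide it by points $x^{k}$ into a bounded number of steps of length at most $r/2$. At each step, \eqref{doubling} yields
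\begin{equation*}
\int_{B(x^{k},r)}u\leq C\int_{B(x^{k},r/2)}u\leq C\int_{B(x^{k+1},r)}u.
\end{equation*}

ii) Fix $1<q<\frac{n}{n-1}$. We claim that every admissible ball $B$ satisfies
\begin{equation}\label{RH}
\Big(\frac{1}{|B|}\int_{B}u^{q}\Big)^{1/q}\leq\frac{C}{|B|}\int_{B}u.
\end{equation}
After translating and rescaling, $B=B_{1}$ and $u$ is defined in $B_{8}$. Using a cut-off function and then \eqref{doubling}, we see that the measure $-\Delta^{m}u$ has mass at most $C\int_{B_{3}}u\leq C\int_{B_{1}}u$ in $B_{2}$. Lemma \ref{local} now gives \eqref{RH}.

Given $\varepsilon>0$, choose a small admissible ball $B$, centered at a density point of $E$, with $|B\setminus E|\leq\varepsilon|B|$. By \eqref{RH} and H\"{o}lder's inequality, $\int_{B\setminus E}u\leq C\varepsilon^{1-1/q}\int_{B}u$. For $\varepsilon$ small, independently of $u$, we get $\int_{B}u\leq2\int_{E}u$. It remains to compare $B(e,1)$ with $B$ by part i).
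\end{proof}

\subsection{Estimates up to the boundary}
In this subsection $\phi$ is a fixed test weight of index $\alpha_{0}$, and $\nu:=\Delta^{m}\phi$. Thus $\nu$ is a nonnegative Radon measure, supported in $\overline{\cC}$ and homogeneous of degree $\alpha_{0}-n$. It is not zero, since otherwise $\phi$ would be real analytic and would vanish on an open set. In particular $\nu(B_{1})>0$. By Lemma \ref{local}, $\phi\in W^{2m-1,1}_{loc}(\R^{n})$.

The sign of $\phi$ allows us to bound its derivatives by $\nu$ alone.
\begin{lem}\label{gradient}
For a.e. $x\in\cC\cap B_{2}$,
\begin{equation*}
\sum_{j=0}^{2m-1}|\nabla^{j}\phi(x)|\leq C\int_{B(x,20\ell(x))}\frac{d\nu(y)}{|x-y|^{n-1}}.
\end{equation*}
\end{lem}
\begin{proof}
Fix $x^{0}\in\cC\cap B_{2}$, and put $l=\ell(x^{0})\leq2A$ and $x^{*}=x^{0}-2le_{n}$. Since $\ell(x^{*})=-l$, the function $\phi$ vanishes on $B(x^{*},l/A)$. Take $w$ from Lemma \ref{bump} with $\varepsilon=\frac{1}{3A}$, and test $\Delta^{m}\phi=\nu$ with $w\big(\frac{\cdot-x^{*}}{3l}\big)$. The negative part of $\Delta^{m}w$ contributes nothing, so
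\begin{equation*}
\int_{B(x^{0},l)}\phi\leq\int_{B(x^{*},3l)}\phi\leq Cl^{2m}\nu\big(\overline{B(x^{0},8l)}\big).
\end{equation*}
We insert this into Lemma \ref{local}, rescaled to the ball $B(x^{0},l)$. For $j\leq2m-1$ and a.e. $x\in B(x^{0},\frac{l}{2A})$, we obtain
\begin{equation*}
|\nabla^{j}\phi(x)|\leq Cl^{2m-1-j}\int_{\overline{B(x^{0},8l)}}\frac{d\nu(y)}{|x-y|^{n-1}}.
\end{equation*}
For such $x$ we have $\ell(x)\geq l/2$, and hence $\overline{B(x^{0},8l)}\subset B(x,20\ell(x))$. Countably many of the balls $B(x^{0},\frac{l}{2A})$ cover $\cC\cap B_{2}$, and the lemma follows.
\end{proof}

The next estimate is the heart of the proof.
\begin{thm}\label{key}
There is a constant $C$ such that, for every $R>0$ and every $u\in\cP$ that is smooth in a neighborhood of $\overline{\cC}$,
\begin{equation}\label{keyest}
\int_{B_{R}}\phi\,(-\Delta^{m}u)\,dx+\int_{B_{R}}u\,d\nu\leq CR^{\alpha_{0}}M_{u}(0,R).
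\end{equation}
\end{thm}
\begin{proof}
By homogeneity it suffices to treat $R=1$. Let
\begin{equation*}
\cT:=\{z\in\R^{n}\,|\,\ell(x+z)\geq\ell(x)\text{ for all }x\in\R^{n}\}.
\end{equation*}
This set is closed under addition, and it contains $0$ and all the balls $B(te,t)$. For $z\in\cT$, the translate $u_{z}:=u(\cdot+z)$ satisfies the same hypotheses as $u$. For $1\leq r\leq2$ define
\begin{equation*}
J(r):=\sup_{z\in\cT,\ |z|\leq r}\Big(\int_{B_{r}}\phi\,(-\Delta^{m}u_{z})\,dx+\int_{B_{r}}u_{z}\,d\nu\Big).
\end{equation*}
Since $u$ is smooth near $\overline{\cC}$, the function $J$ is bounded.

\emph{Step 1. Moving the centers.} Let $1\leq r<r'\leq2$ and $\tau=(r'-r)/2$. Let $\eta\geq0$ be a cut-off function that equals $1$ on $B_{r}$, is supported in $B_{r+\tau}$, and satisfies $|\nabla^{j}\eta|\leq C\tau^{-j}$. Fix $z\in\cT$ with $|z|\leq r$.

The distribution $\Delta^{m}(\eta\phi)-\eta\nu$ involves only derivatives of $\phi$ of order at most $2m-1$. These are integrable functions that vanish a.e. outside $\cC$. Hence Lemma \ref{gradient} gives
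\begin{align*}
I&:=\int\eta\phi\,(-\Delta^{m}u_{z})\,dx+\int\eta u_{z}\,d\nu\\
&\leq C\tau^{-2m}\int_{\cC\cap B_{r+\tau}}u_{z}(x)\int_{B(x,20\ell(x))}\frac{d\nu(y)}{|x-y|^{n-1}}\,dx.
\end{align*}
We use the inequality $|x-y|^{1-n}\leq\int_{|x-y|/2}^{|x-y|}t^{-n}dt$. For the triples $(x,y,t)$ that then occur, we have $t\leq40A$, $y\in\overline{\cC}\cap B_{r+\tau+2t}$, and
\begin{equation*}
x\in Q(y,t):=\{x\,|\,|x-y|\leq2t,\ \ell(x)\geq t/20\}.
\end{equation*}
The set $Q(y,t)$ is covered by a bounded number of balls of radius $\frac{t}{160A}$ with centers in $Q(y,t)$, and these balls are admissible. Lemma \ref{chain} i), applied to $u_{z}$, therefore shows that $\int_{Q(y,t)}u_{z}\leq Ct^{n}M_{u}(y+z,t)$. By Fubini's theorem,
\begin{equation}\label{I}
I\leq C\tau^{-2m}\int_{0}^{40A}\int_{B_{r+\tau+2t}}M_{u}(y+z,t)\,d\nu(y)\,dt.
\end{equation}

\emph{Step 2. Absorption and iteration.} Let $0<\delta\leq\frac{\tau}{9A}$. Suppose first that $t\leq\delta$. Then $r+\tau+2t\leq r'$, and every $\xi\in B(te,t)$ satisfies $z+\xi\in\cT$ and $|z+\xi|\leq r'$. Thus the inner integral in \eqref{I} is at most
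\begin{equation*}
\frac{1}{|B_{t}|}\int_{B(te,t)}\int_{B_{r'}}u_{z+\xi}\,d\nu\,d\xi\leq J(r').
\end{equation*}

Suppose next that $\delta\leq t\leq40A$. Lemma \ref{chain} i) gives $M_{u}(y+z,t)\leq CM_{u}(y+z,2t)$. We use this until the radius is at least $1$, and then compare with $B(e,1)$, noting that $y+z$ stays in a fixed bounded set. This gives $M_{u}(y+z,t)\leq C\delta^{-N}M_{u}(0,1)$ with $N=N(n,m,A)$.

Inserting both bounds into \eqref{I} and taking the supremum over $z$, we find
\begin{equation*}
J(r)\leq C\tau^{-2m}\big(\delta J(r')+\delta^{-N}M_{u}(0,1)\big).
\end{equation*}
Choose $\delta=c\tau^{2m}$ with $c$ small. Then, with $k=2m(N+1)$,
\begin{equation}\label{iter}
J(r)\leq\tfrac{1}{2}J(r')+C(r'-r)^{-k}M_{u}(0,1),\qquad1\leq r<r'\leq2.
\end{equation}
We finish with the standard iteration of \cite{GG}. Take $r_{i}=2-\lambda^{i}$, where $\lambda\in(0,1)$ and $2\lambda^{k}>1$. Repeated use of \eqref{iter} gives
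\begin{equation*}
J(1)\leq2^{-i}J(r_{i})+CM_{u}(0,1)\sum_{j<i}(2\lambda^{k})^{-j}.
\end{equation*}
Letting $i\to\infty$ proves \eqref{keyest}.
\end{proof}

To apply Theorem \ref{key} to a general $u\in\cP$, fix $\varrho\in C_{c}^{\infty}(B(e,1))$ with $\varrho\geq0$ and $\int\varrho=1$, and put
\begin{equation}\label{reg}
\widetilde{u}(x):=\int u(x+z)\varrho(z)\,dz.
\end{equation}
Then $\widetilde{u}$ is smooth in $\{\ell>-7A\}$ and belongs to $\cP$. If $u\not\equiv0$, Lemma \ref{chain} i) shows that $u$ has positive integral over every ball in $\cC$. Hence $\widetilde{u}>0$ on $\overline{\cC}$.

\begin{cor}\label{decay}
Suppose that a test weight of index $\alpha_{0}$ exists. If $u\in\cP$ and $u\not\equiv0$, then there is $c>0$ such that
\begin{equation*}
M_{u}(0,R)\geq cR^{-\alpha_{0}}\qquad\text{for all }R\geq1.
\end{equation*}
In particular, if $u$ is homogeneous of degree $-s$, then $s\leq\alpha_{0}$.
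\end{cor}
\begin{proof}
For $R\geq1$, Theorem \ref{key} and Lemma \ref{chain} i) give
\begin{equation*}
0<\int_{B_{1}}\widetilde{u}\,d\nu\leq CR^{\alpha_{0}}\int M_{u}(z,R)\varrho(z)\,dz\leq CR^{\alpha_{0}}M_{u}(0,R).\qedhere
\end{equation*}
\end{proof}

\subsection{Nonexistence of nontrivial solutions}
\begin{thm}\label{nonexistence}
Suppose that a test weight $\phi$ of index $\alpha_{0}$ exists, and that $\alpha:=\frac{2m-a}{p-1}\geq\alpha_{0}$. Then $u\equiv0$ is the only solution of \eqref{PDI}.
\end{thm}
\begin{proof}
Assume that $u\not\equiv0$ is a solution, and let $v=\widetilde{u}$ be as in \eqref{reg}. For $x\in\overline{\cC}$ and $z\in B(e,1)$ we have $|x+z|\geq\ell(x+z)/A\geq7$. So $|x+z|$ is comparable to $1+|x|$, and Jensen's inequality gives
\begin{equation}\label{v}
-\Delta^{m}v\geq c(1+|x|)^{-a}v^{p},\qquad v>0\qquad\text{on }\overline{\cC}.
\end{equation}

\emph{Step 1. An upper bound.} Here we use the test function method of \cite{MP}. Let $R\geq1$, and let $0\leq\zeta\leq1$ be a standard cut-off function for $B(Re,R)$, supported in $B(Re,2R)$. Let $k\geq\frac{2mp}{p-1}$ be an integer, so that $|\Delta^{m}\zeta^{k}|\leq CR^{-2m}\zeta^{k/p}$. By \eqref{v} and H\"{o}lder's inequality,
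\begin{equation*}
R^{-a}\int v^{p}\zeta^{k}\leq CR^{-2m+n(1-1/p)}\Big(\int v^{p}\zeta^{k}\Big)^{1/p}.
\end{equation*}
Hence $\int v^{p}\zeta^{k}\leq CR^{n-\alpha p}$, and so
\begin{equation}\label{upper}
M_{v}(0,R)\leq CR^{-\alpha}.
\end{equation}
If $\alpha>\alpha_{0}$, this already contradicts Corollary \ref{decay}.

\emph{Step 2. The critical case $\alpha=\alpha_{0}$.} We combine \eqref{keyest}, \eqref{v} and \eqref{upper}, and let $R\to\infty$. This gives
\begin{equation}\label{finite}
\int_{\cC}\phi\,(1+|x|)^{-a}v^{p}\,dx<\infty.
\end{equation}
Choose a set $E\subset\cC\cap\{1<|x|<2\}$ of positive measure on which $\phi\geq c>0$. The degree of $\phi$ is $\alpha+2m-n=\alpha p-n+a$. Therefore Lemma \ref{chain} ii), applied to $v(R\,\cdot)$, and H\"{o}lder's inequality yield
\begin{equation*}
\big(R^{\alpha}M_{v}(0,R)\big)^{p}\leq CR^{\alpha p-n}\int_{RE}v^{p}\leq C\int_{RE}\phi\,(1+|x|)^{-a}v^{p}.
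\end{equation*}
By \eqref{finite}, the right-hand side tends to $0$ as $R\to\infty$. This again contradicts Corollary \ref{decay}.
\end{proof}

\subsection{Duality and existence of positive solutions}
Let $\Sigma=\cC\cap\Sp$, and consider the self-adjoint elliptic operator
\begin{equation*}
\cL_{\alpha}:=\prod_{j=0}^{m-1}\big(\Delta_{\Sp}+(\alpha+2j)(\alpha+2j+2-n)\big).
\end{equation*}
With $r=|x|$, repeated use of $\Delta(r^{s}\psi)=r^{s-2}(\Delta_{\Sp}+s(s+n-2))\psi$ gives, away from the origin,
\begin{equation}\label{polar}
\Delta^{m}(r^{-\alpha}\psi)=r^{-\alpha-2m}\cL_{\alpha}\psi,\qquad\Delta^{m}(r^{\alpha+2m-n}\psi)=r^{\alpha-n}\cL_{\alpha}\psi.
\end{equation}

\begin{lem}\label{dual}
Let $\alpha>0$. If there is no test weight of index $\alpha$, then there is $\psi\in C^{\infty}(\Sp)$ such that $\psi>0$ and $-\cL_{\alpha}\psi>0$ on $\overline{\Sigma}$.
\end{lem}
\begin{proof}
Suppose that no such $\psi$ exists. Then the subspace
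\begin{equation*}
\{(\psi,-\cL_{\alpha}\psi)|_{\overline{\Sigma}}\,:\,\psi\in C^{\infty}(\Sp)\}\subset C(\overline{\Sigma})\times C(\overline{\Sigma})
\end{equation*}
misses the open convex cone of pairs of strictly positive functions. By the Hahn-Banach theorem there are nonnegative finite measures $\nu_{0}$ and $\phi_{0}$ on $\overline{\Sigma}$, not both zero, such that
\begin{equation*}
\int\psi\,d\nu_{0}=\int\cL_{\alpha}\psi\,d\phi_{0}\qquad\text{for all }\psi\in C^{\infty}(\Sp).
\end{equation*}
This says that $\cL_{\alpha}\phi_{0}=\nu_{0}$ on $\Sp$. Hence $\phi_{0}\neq0$, and $\phi_{0}\in L^{1}(\Sp)$ by elliptic regularity.

Put $\phi=r^{\alpha+2m-n}\phi_{0}$. By \eqref{polar}, the distribution $\Delta^{m}\phi-r^{\alpha-n}\nu_{0}$ is supported at the origin. It is homogeneous of degree $\alpha-n>-n$, so it vanishes. Thus $\phi$ is a test weight of index $\alpha$, which is a contradiction.
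\end{proof}

We can now complete the proofs of the two theorems.

\emph{The number $\alpha_{m}(\cC)$ is finite.} Let $P(x)=x_{n}-\kappa|x|$, with $\kappa<1$ so close to $1$ that $\{P>0\}\subset\cC$. Formula \eqref{power} holds for this $P$, uniformly on $\Sp\cap\{P>0\}$, and $|\nabla P|\geq1-\kappa$. Hence $P_{+}^{K}$ is a test weight for large $K$.

\emph{It is positive.} The set $\cP$ contains $|x|^{2-n}$ if $n\geq3$, and it contains $\operatorname{Re}\,(x_{2}+ix_{1})^{-1/2}$ if $n=2$. So $\alpha_{m}(\cC)\geq\frac{1}{2}$ by Corollary \ref{decay}.

\emph{It is attained.} Otherwise Lemma \ref{dual} applies with $\alpha=\alpha_{m}(\cC)$. By continuity, the resulting $\psi$ also satisfies $-\cL_{s}\psi>0$ on $\overline{\Sigma}$ for some $s>\alpha_{m}(\cC)$. Then $r^{-s}\psi\in\cP$. By Corollary \ref{decay}, every test weight has index at least $s$, which contradicts \eqref{alpha}.

Now let $\alpha=\frac{2m-a}{p-1}$. If $\alpha\geq\alpha_{m}(\cC)$, then \eqref{PDI} has no nontrivial solution, by Theorem \ref{nonexistence}. If $\alpha<\alpha_{m}(\cC)$, take $\psi$ from Lemma \ref{dual}. Since $\alpha+2m=\alpha p+a$, formula \eqref{polar} shows that $\varepsilon r^{-\alpha}\psi$ solves \eqref{PDI} for small $\varepsilon>0$. Theorem \ref{Thm1} is proved.

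The first assertion of Theorem \ref{Thm2} follows from Corollary \ref{decay} with $\alpha_{0}=\alpha_{m}(\cC)$, together with Lemma \ref{chain} ii) applied to $u(R\,\cdot)$ and $E=B$. The second follows from Lemma \ref{dual}. \qed

\section{Proof of Theorem \ref{Thm3}}

Throughout this section we put
\begin{equation*}
h:=\frac{\Theta}{m},\qquad\omega:=\frac{\pi}{h}\geq m,\qquad\alpha_{*}:=n-1+\omega-m,
\end{equation*}
and $\mu_{j}:=2j-m+1$ for $0\leq j\leq m-1$. Thus $\alpha_{*}$ is the right-hand side of \eqref{value}, and $\alpha_{*}+2m-n=\omega+m-1$. In the polar coordinates $(\rho,\theta)$ of the $(x_{1},x_{2})$-plane,
\begin{equation}\label{plane}
\Delta^{m}\big(\rho^{\omega+m-1}\varphi(\theta)\big)=\rho^{\omega-m-1}L\varphi,\qquad L:=\prod_{j=0}^{m-1}\Big(\frac{d^{2}}{d\theta^{2}}+(\omega+\mu_{j})^{2}\Big).
\end{equation}

\subsection{The optimal test weight}
\begin{lem}\label{spline}
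There is a continuous function $\varphi\geq0$ on $\R$, not identically zero and supported in $[0,\Theta]$, such that
\begin{equation*}
L\varphi=\sum_{k=0}^{m}c_{k}\delta_{kh}\qquad\text{with all }c_{k}\geq0.
\end{equation*}
\end{lem}
\begin{proof}
For $0<\mu<\omega$, define
\begin{equation*}
f_{\mu}(t):=\frac{1}{4\omega\mu}\Big(\frac{\sin(\omega-\mu)t}{\omega-\mu}-\frac{\sin(\omega+\mu)t}{\omega+\mu}\Big),\qquad0\leq t\leq h.
\end{equation*}
Extend it to $[0,2h]$ by $f_{\mu}(2h-t)=f_{\mu}(t)$, and by zero elsewhere. On $[0,h]$ we have
\begin{equation*}
f_{\mu}'(t)=\frac{\sin\omega t\,\sin\mu t}{2\omega\mu}\geq0.
\end{equation*}
Hence $f_{\mu}\geq0$. We also have $f_{\mu}(0)=f_{\mu}'(0)=f_{\mu}''(0)=0$ and $f_{\mu}'(h)=0$, so $f_{\mu}\in C^{2}(\R)$. Finally, $f_{\mu}'''(0+)=1$ and $f_{\mu}'''(h-)=-\cos\mu h$. Computing the jumps of the third derivative, we get
\begin{equation*}
\Big(\frac{d^{2}}{dt^{2}}+(\omega-\mu)^{2}\Big)\Big(\frac{d^{2}}{dt^{2}}+(\omega+\mu)^{2}\Big)f_{\mu}=\delta_{0}+2\cos(\mu h)\,\delta_{h}+\delta_{2h}.
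\end{equation*}
For $\mu=0$ we use instead $f_{0}(t):=\omega^{-1}\sin(\omega t)\,\chi_{[0,h]}(t)\geq0$, which satisfies $f_{0}''+\omega^{2}f_{0}=\delta_{0}+\delta_{h}$.

The numbers $\mu_{j}$ are symmetric about $0$, and $|\mu_{j}|<\omega$. Let $\varphi$ be the convolution of all the $f_{\mu_{j}}$ with $\mu_{j}\geq0$. It is continuous, nonnegative, nontrivial and supported in $[0,mh]=[0,\Theta]$. Moreover $L\varphi=\sum c_{k}\delta_{kh}$, where
\begin{equation*}
\sum_{k=0}^{m}c_{k}X^{k}=\prod_{j=0}^{m-1}\big(1+e^{i\mu_{j}h}X\big).
\end{equation*}
Some of the numbers $\cos(\mu_{j}h)$ may be negative. However, $c_{0}=c_{m}=1$, and the Gaussian binomial theorem gives
\begin{equation*}
c_{k}=\prod_{l=1}^{k}\frac{\sin\big((m-l+1)h\big)}{\sin(lh)},\qquad1\leq k\leq m-1.
\end{equation*}
These coefficients are nonnegative because $mh\leq\pi$.
\end{proof}

Let $\phi=\rho^{\omega+m-1}\varphi(\theta)$ in $W_{\Theta}$, and $\phi=0$ elsewhere. Regard $\phi$ first as a function on $\R^{2}$. By \eqref{plane} and Lemma \ref{spline}, $\Delta^{m}\phi$ is a nonnegative measure away from the origin. It is homogeneous of degree $\omega-m-1>-2$. So, as in Lemma \ref{dual}, there is no additional term at the origin. Since $\phi$ does not depend on $x_{3},\dots,x_{n}$, it is a test weight of index $\alpha_{*}$ in $\R^{n}$. Therefore
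\begin{equation}\label{le}
\alpha_{m}(W_{\Theta})\leq\alpha_{*}.
\end{equation}

\subsection{The optimal polyharmonic function}
On $\overline{W_{\Theta}}$ define
\begin{equation*}
v(x):=\rho^{\omega}\sin(\omega\theta)\prod_{l=1}^{m-1}\rho\sin(lh-\theta).
\end{equation*}
For $kh<\theta<(k+1)h$, the function $\sin(\omega\theta)$ has the sign $(-1)^{k}$, and exactly $k$ factors of the product are negative. Hence $v\geq0$ and $v\not\equiv0$.

The function $v$ is a harmonic function times a polynomial of degree $m-1$. The Laplacian of such a product is a sum of products of the same kind, with polynomials of lower degree. Thus $\Delta^{m}v=0$ in $W_{\Theta}$.

Since $v$ is homogeneous of degree $\alpha_{*}+2m-n$, it follows from \eqref{polar} that
\begin{equation*}
u_{*}(x):=|x|^{-\alpha_{*}}\,v\Big(\frac{x}{|x|}\Big)\geq0
\end{equation*}
also satisfies $\Delta^{m}u_{*}=0$ in $W_{\Theta}$. Corollary \ref{decay} gives $\alpha_{m}(W_{\Theta})\geq\alpha_{*}$. Together with \eqref{le}, this proves \eqref{value}.

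Theorem \ref{Thm1} now shows that i) and iii) are equivalent. Clearly ii) implies i).

\subsection{Positive solutions of the equation}
It remains to show that iii) implies ii). Condition iii) means that $\alpha:=\frac{2m-a}{p-1}<\alpha_{*}$.

Fix $\xi\in W_{\Theta}$ with $u_{*}(\xi)>0$. By convexity, $x+t\xi\in W_{\Theta}$ for $x\in\overline{W_{\Theta}}$ and $t>0$. Since $-\xi\notin\overline{W_{\Theta}}$, we also have $|x+t\xi|\geq c(|x|+t)$. Hence the function
\begin{equation*}
H(x):=\int_{0}^{\infty}u_{*}(x+t\xi)\,t^{\alpha_{*}-\alpha-1}\,dt
\end{equation*}
is well defined and continuous on $\overline{W_{\Theta}}\setminus\{0\}$. It is strictly positive there, because the integrand is positive for large $t$. It is homogeneous of degree $-\alpha$, and $\Delta^{m}H=0$ in $W_{\Theta}$. So, on $\Sigma=W_{\Theta}\cap\Sp$,
\begin{equation*}
0<c_{*}\leq H\leq C,\qquad\cL_{\alpha}H=0.
\end{equation*}

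Next we construct a bounded right inverse $T$ of $\cL_{\alpha}$ on $L^{\infty}(\Sigma)$. The kernel $\mathcal{N}$ of $\cL_{\alpha}$ on $\Sp$ is finite dimensional and consists of real analytic functions. Hence the inner product of $L^{2}(\Sp\setminus\Sigma)$ is positive definite on $\mathcal{N}$. Given $F\in L^{\infty}(\Sigma)$, there is therefore a unique $Y\in\mathcal{N}$ such that $F\chi_{\Sigma}+Y\chi_{\Sp\setminus\Sigma}$ is orthogonal to $\mathcal{N}$. Solve
\begin{equation*}
\cL_{\alpha}G=F\chi_{\Sigma}+Y\chi_{\Sp\setminus\Sigma}\quad\text{on }\Sp,\qquad G\perp\mathcal{N},
\end{equation*}
and put $TF:=G|_{\Sigma}$. By elliptic estimates in $W^{2m,q}$ with $q>n$, the linear operator $T$ is bounded on $L^{\infty}(\Sigma)$.

Consider the map $\psi\mapsto\varepsilon H-T(\psi^{p})$ on the set
\begin{equation*}
\{\psi\in L^{\infty}(\Sigma)\,|\,\|\psi-\varepsilon H\|_{\infty}\leq c_{*}\varepsilon/2\}.
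\end{equation*}
On this set $\|T(\psi^{p})\|_{\infty}\leq C\varepsilon^{p}$, and the map has Lipschitz constant at most $C\varepsilon^{p-1}$. For small $\varepsilon$ it is thus a contraction of the set into itself. Its fixed point satisfies $\psi\geq c_{*}\varepsilon/2$ and $-\cL_{\alpha}\psi=\psi^{p}$ in $\Sigma$, and it is smooth in $\Sigma$ by interior regularity. By \eqref{polar}, $u=|x|^{-\alpha}\psi(x/|x|)$ is a smooth positive solution of $-\Delta^{m}u=|x|^{-a}u^{p}$ in $W_{\Theta}$. The proof of Theorem \ref{Thm3} is complete. \qed

\end{document}
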